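# One-bend right-angle-crossing drawings of 1-planar graphs in polynomial area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every 1-planar graph is known to have a 1-planar drawing with right-angle crossings and at most one bend per edge, but the known constructions may use exponential area. Didimo, Liotta, Mehrabi and Montecchiani asked in 2016 whether this is necessary. We show that it is not, even if the embedding is prescribed: a grid of area $O(n^3)$ suffices. With real coordinates and unit separation of features we obtain the optimal area $O(n^2)$. For two bends per edge we reduce the grid area to the optimal $O(n^2)$.

## 1. Introduction

A *1-plane graph* is a simple graph drawn in the plane so that each edge is crossed at most once. As usual, adjacent edges do not cross. A polyline drawing is *RAC* if all its crossings are at right angles. It is *embedding-preserving* if its planarization has the same plane embedding, including the outer face, as that of the given drawing.

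### Previous results

- Some 1-planar graphs have no straight-line RAC drawing [9]. IC-planar graphs, in which no two crossings share a vertex, have IC-planar straight-line RAC drawings, but these can require exponential area [4].
- Bekos, Didimo, Liotta, Mehrabi and Montecchiani [2, 7] proved that every 1-planar graph has a 1-planar RAC drawing with at most one bend per edge. Their drawings may have exponential area, and [7, Section 4] asks: "Is this area requirement necessary for some 1-planar graphs?"
- Chaplick, Lipp, Wolff and Zink [5] made that construction embedding-preserving. They obtained one bend and area $O(n^2)$ for the subclass of NIC-plane graphs, in which two crossings share at most one vertex. For all 1-plane graphs they obtained area $O(n^6)$ with **two** bends. In [5], crossings must also be grid points. (The arXiv version of the survey [8] mentions a two-bend bound of $O(n^4)$.)
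- Eppstein, Goodrich and Illickan [10] gave an analogue of [2] with Bézier curves in place of polylines.

To my knowledge, no polynomial area bound was known for one bend.

### New results

The *nodes* of a polyline drawing are its vertices, bends and crossings. They cut the edges into straight *pieces*. The *clearance* is the least distance between two nodes, or between a node and a piece not incident with it.

**Theorem 1.** *Every $n$-vertex 1-plane graph has an embedding-preserving RAC drawing of each of the following kinds.*

| | Bends per edge | Resolution requirement | Width and height |
|---|---|---|---|
| (a) | at most 1 | vertices and bends in $\mathbb Z^2$ | $O(n^{3/2})$ |
| (b) | at most 1 | vertices, bends and crossings in $\mathbb Z^2$ | $O(n^2\log^2 n)$ |
| (c) | at most 1 | real coordinates, clearance at least 1 | $O(n)$ |
| (d) | at most 2 | vertices, bends and crossings in $\mathbb Z^2$ | $O(n)$ |

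*The bounds in (c) and (d) are asymptotically optimal.*

Part (a) answers the question of [7]. Part (b) answers it under the stricter convention of [5]. I do not claim that the exponents in (a) and (b) are optimal.

### Method

Our construction resembles the scheme that Liotta, Montecchiani and Tappini [11] used for ortho-polygon visibility representations. They charge each obstruction to one of its vertices, its *pole*, with bounded load per vertex. They then remove the obstructions, draw what remains, and restore each obstruction by a *spoke* at its pole.

Here the obstructions are the crossings and the load is at most two. The assignment comes from an $st$-ordering instead of Hall's theorem. The oriented skeleton and its "wings" and "diamonds" are as in Brandenburg's 1-visibility construction [3], which also assigns crossings to vertices.

The new geometric ingredient is a sweep by an expanding convex polygon with one side for each current face. One edge of a crossing runs normal to the side of its face, and the spoke runs along that side, so the crossing is automatically a right angle. The load bound is used twice. A vertex is a corner between two sides, so it can carry two spokes. In (b), each vertex has to satisfy only two congruences.

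## 2. The skeleton and the poles

Let $G$ be a 1-plane graph with $n\ge2$ vertices. By adding uncrossed edges, to be deleted at the end, we may assume that $G$ is connected. It has at most $4n$ edges (see [8]).

Enclose each uncrossed edge between two new parallel edges. Enclose each crossing pair in a new 4-cycle through its four endpoints, routed closely along the crossing edges. The new edges form a connected loopless plane multigraph on $V(G)$. Each uncrossed edge and each crossing pair of $G$ lies in its own bounded face, which is a digon or a quadrangle. Call these faces *occupied*.

While the multigraph has a cut vertex $v$, take edges $vx,vy$ that are consecutive at $v$ and lie in different blocks, and add $xy$ alongside them. This never splits an occupied face, because such a face is bounded by a cycle. The result is a plane multigraph $D$ with no cut vertex and with $m\le 9n$ edges.

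Orient $D$ acyclically with a unique source and a unique sink, both on the outer face. Split the outer face into a left face $f_0$ and a right face $f_\infty$. Let $v_1,\dots,v_n$ be a topological order. The existence of the orientation and the following facts are standard for planar $st$-graphs [6].

**(S1)** Each inner face is bounded by a left and a right directed path from its *source* to its *sink*.

**(S2)** The faces around a vertex $v$ are, in clockwise order: a face $L(v)$; the inner faces with source $v$, from left to right; a face $R(v)$; and the inner faces with sink $v$, from right to left. For $v_1$ and $v_n$ we have $L=f_0$ and $R=f_\infty$. Any other $v$ is an internal vertex of the right path of $L(v)$ and of the left path of $R(v)$.

**(S3)** For $1\le j<n$, the edges leaving $\{v_1,\dots,v_j\}$ separate a left-to-right sequence of faces $A_j=(f_0,\dots,f_\infty)$. Put $A_0=A_n=(f_0,f_\infty)$. In $A_{j-1}$, the faces between $L(v_j)$ and $R(v_j)$ are those with sink $v_j$. Replacing them by the inner faces with source $v_j$ gives $A_j$.

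We name the vertices of each occupied face $f$ as follows. Its sink is $a$. If $f$ is a digon, its source is $c$, and it contains the edge $ca$ of $G$.

If $f$ is a quadrangle, let $b$ be its second-last vertex in the topological order. The successor of $b$ on the boundary of $f$ must be $a$. Let $c$ be the predecessor of $b$, and let $d$ be the fourth vertex. Then $f$ contains the crossing edges $ca$ and $db$. There are two cases:

- a *wing* has boundary paths $d\to c\to b\to a$ and $d\to a$;
- a *diamond* has boundary paths $c\to b\to a$ and $c\to d\to a$.

We call $b$ the *pole* of $f$. By (S2), **a vertex $b$ is the pole of at most two faces, namely $L(b)$ and $R(b)$.**

## 3. Ranks and heights

The next lemma lets us give each edge of $D$ a large angle or a long duration in the sweep. It is an approximate form of the theorem that a rectangular dissection can be realized with prescribed areas [12]; see also [1]. We give a direct proof.

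**Lemma 2.** *There are a function $r$ from the faces to $\{0,\dots,8m\}$ and a function $h:V(D)\to[0,1]$, vanishing at the source, with the following property. For every edge $e=(v,w)$ with left face $f$ and right face $g$,*
$$r(g)-r(f)\ge1\qquad\text{and}\qquad \bigl(r(g)-r(f)\bigr)\bigl(h(w)-h(v)\bigr)\ge1 .$$

*Proof.* Choose a source-to-sink path through each edge and add these paths. This gives a positive integer flow $(x_e)$ of value $F=m$. As long as some source-to-sink path $Q$ has $\sum_{e\in Q}1/x_e>4m/F$, add one unit of flow along $Q$.

The quantity $\Phi=\sum_e\ln(x_e/F)$ starts at $-m\ln m$ or more and never exceeds $0$. Since $z/2\le\ln(1+z)\le z$ on $[0,1]$, each step increases $\Phi$ by at least $2m/F-m/F=m/F$. So when the value reaches $F$, the total increase is at least $m\ln(F/m)$. Hence the process stops, with $F\le m^2$.

Put $\theta_e=x_e/F$. With edge lengths $1/(4m\theta_e)$, every directed path now has length at most 1. In particular $4m\theta_e\ge1$. Let $h(v)$ be the length of a longest path from the source to $v$. Then $h(w)-h(v)\ge 1/(4m\theta_e)$ for $e=(v,w)$.

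By planar duality, the unit flow $\theta$ has a potential $\psi$ on the faces, with $\psi(f_0)=0$, $\psi(f_\infty)=1$ and $\psi(g)-\psi(f)=\theta_e$. Put $r=\lfloor 8m\psi\rfloor$. Then $r(g)-r(f)>8m\theta_e-1\ge4m\theta_e$, which gives both inequalities. ∎

From now on the vertices are ordered by $h$, with ties broken arbitrarily. This is a topological order.

Suppose we are given $8m+1$ pairwise non-parallel nonzero integer vectors $(x,y)$, each with $0\le x\le y$ and length at most $U$. Number them $0,\dots,8m$ clockwise, and let $u_f$ be the vector numbered $r(f)$. Sections 4–6 prove the following.

**Proposition 3.** *$G$ has an embedding-preserving drawing with at most one bend per edge, clearance at least 1 and diameter $O(U^2+m)$, such that for every occupied face $f$:*

- *the segment of $ca$ at $c$ is parallel to $u_f$;*
- *if $f$ is a quadrangle, the segment of $db$ at $b$ is perpendicular to $u_f$, and these two segments cross.*

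## 4. The convex front

### Directions and times

Write $u_f/|u_f|=N_f=(\sin\varphi_f,\cos\varphi_f)$ with $\varphi_f\in[0,\pi/4]$, and put $E_f=(\cos\varphi_f,-\sin\varphi_f)$. Then
$$N_g\cdot E_f=\sin(\varphi_g-\varphi_f),\qquad E_g\cdot E_f\ge 1/\sqrt2 .$$
The angles $\varphi_f$ increase strictly along each $A_j$.

Two non-parallel integer vectors of length at most $U$ form an angle of at least $U^{-2}$, because their determinant is a nonzero integer. So an edge $e$ with left face $f$ and right face $g$ has
$$\delta_e:=\varphi_g-\varphi_f\ge \bigl(r(g)-r(f)\bigr)/U^2 .$$

Define
$$T(v_j)=20U^2h(v_j)+\sum_{i\le j}\operatorname{indeg}(v_i),$$
and for $j\ge 2$ put $T^-(v_j)=T(v_j)-\operatorname{indeg}(v_j)+1$. Then $T(v_1)=0$ and $T(v_n)\le20U^2+m$, and
$$T(v_{j-1})+1\le T^-(v_j)\le T(v_j).\tag{1}$$
By Lemma 2, every edge $e=(v,w)$ satisfies
$$\bigl(T^-(w)-T(v)\bigr)\tan(\delta_e/2)\ \ge\ 20U^2\bigl(h(w)-h(v)\bigr)\,\delta_e/2\ \ge\ 10.\tag{2}$$

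A face is *active* at time $\tau\in[0,T(v_n)]$ if it belongs to $A_j$, where $j$ is the largest index with $T(v_j)\le\tau$.

We will place each vertex $v$ at a point $P_v$. Once the source $o$ of a face $f$ is placed (take $o=v_1$ for $f_0$ and $f_\infty$), give $f$ the Cartesian coordinates
$$X_f(z)=E_f\cdot(z-P_o),\qquad Y_f(z)=T(o)+N_f\cdot(z-P_o).$$

### Construction of the front

The *front* at time $\tau$ is a polygonal line with one *side* $S_f(\tau)$ for each active face, in left-to-right order. The side has the form
$$S_f(\tau)=\{z:\ Y_f(z)=\tau,\ X_f(z)\in I_f(\tau)\}$$
for a closed interval $I_f(\tau)$, which may be a single point. The first and last sides are half-lines.

The directions $E_f$ turn clockwise along the front, so the front is the graph of a concave function. It bounds the convex region
$$K(\tau)=\{z:\ Y_f(z)\le\tau\text{ for all active }f\}.$$

**Start.** Put $P_{v_1}=0$. The front at time 0 consists of the half-lines from $0$ in directions $-E_{f_0}$ and $E_{f_\infty}$. All other sides equal $\{0\}$.

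**Between vertex times.** Let $f,g$ be consecutive active faces, separated by the edge $e$. Move their common corner with velocity
$$N_f+\tan(\delta_e/2)E_f=N_g-\tan(\delta_e/2)E_g .$$
Each side then advances at unit speed and grows at each of its ends.

**At time $T(v)$, for $v\ne v_1$.** Write $L=L(v)$ and $R=R(v)$. Delete the sides of the faces with sink $v$. Their directions are nonnegative combinations of $E_L$ and $E_R$. Hence we can extend $S_L$ to the right and $S_R$ to the left, by nonnegative amounts, until they meet. Let $P_v$ be the meeting point. Give each face with source $v$ the side $\{P_v\}$.

### Properties of the front

**(F1)** *While $f$ is active, $I_f(\tau)$ contains $0$, and its finite ends move strictly outward.* This is immediate from the construction.

**(F2)** *If $\tau<\tau'$, $z\in K(\tau)$ and $z'\notin\operatorname{int}K(\tau')$, then $|z-z'|\ge\tau'-\tau$.* Between vertex times, all the defining half-planes advance at unit speed. At a vertex time the region can only grow, since some constraints are dropped and the new ones are redundant. In particular, fronts at different times are disjoint.

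**(F3)** *If $z'$ lies to the right of $z$ on a front, at distance $\lambda$ along it, then $E_g\cdot(z'-z)\ge\lambda/\sqrt2$ for every face $g$.* This follows from $E_g\cdot E_f\ge1/\sqrt2$.

**(F4)** *Let $(v,w)$ be an edge of the right path of an inner face $f$. Then $P_v$ is the right end of $S_f(T(v))$. During $[T(v),T(w))$ the right end of $I_f$ moves at a constant speed less than 1. By time $T^-(w)$ it has gained at least 10. The same holds on the left.* This follows from the construction and (2).

**(F5)** *If an inner face $f$ has sink $a$, then $Y_f(P_a)\ge T(a)$.* Let $z$ lie on the side of $f$ when that side is deleted. Then $N_{L(a)}\cdot(P_a-z)\ge0$ and $N_{R(a)}\cdot(P_a-z)\ge0$. The vector $N_f$ is a nonnegative combination of these two normals.

## 5. Drawing the edges

For an occupied face $f$, put $x_f=X_f(P_c)$. We call $X_f=x_f$ the *axis* of $f$. We claim that
$$[x_f-10,\ x_f+10]\subseteq I_f(\tau)\qquad\text{for }T^-(a)\le\tau<T(a).\tag{3}$$
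Let $(v,a)$ be the last edge of the right path of $f$. Then $x_f\le\max I_f(T(v))$: either $c$ lies on the right path no later than $v$, or $c$ lies on the left path and $x_f\le0$. Now apply (F4). The left end is symmetric.

The edge $ca$ will follow the axis until a time $\tau_f$ and then bend towards $P_a$. We first choose these times.

**Lemma 4.** *The occupied faces $f$ with a common sink $a$ can be given distinct times*
$$\tau_f\in\{T^-(a),\,T^-(a)+1,\,\dots,\,T(a)-1\}$$
*with the following property. Let $q_f$ be the point of the axis of $f$ with $Y_f=\tau_f$. If $\tau_f<\tau_g$, then $q_f$ and $P_a$ lie on the same side of the axis of $g$, both at distance at least 1 from it. This side is the right one if and only if $f$ is to the right of $g$.*

*Proof.* Let these faces be $f_1,\dots,f_k$ from left to right, so $k\le\operatorname{indeg}(a)-1$. Put $\xi_i=X_{f_i}-x_{f_i}$. Let $\rho_i$ be the part of the axis of $f_i$ with $Y_{f_i}\ge T^-(a)$.

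For $i<j$ we have $\xi_i\ge2$ on $\rho_j$, and $\xi_j\le-2$ on $\rho_i$. At the starting points of the half-lines this follows from (3) and (F3). It persists along them because $N_{f_j}\cdot E_{f_i}>0>N_{f_i}\cdot E_{f_j}$.

Let $s$ be the least index with $\xi_s(P_a)<1$, or $s=k$ if there is none. For $i<s$ we have $\xi_i(P_a)\ge1$. For $i>s$, use (F5) to write $P_a=z+\xi_s(P_a)E_{f_s}$ with $z\in\rho_s$. This gives $\xi_i(P_a)\le-2+1=-1$.

Assign increasing times in the order $s,s-1,\dots,1,s+1,\dots,k$. If $f_j$ precedes $f_i$ in this order, then either $i<s$ and $i<j$, or $i>s$ and $i>j$. In the first case $\xi_i\ge1$ at both $q_{f_j}$ and $P_a$. In the second case $\xi_i\le-1$ at both. ∎

**The edge $ca$.** Draw it as the *stem* $P_cq_f$ followed by the *closer* $q_fP_a$. We treat $q_f$ as a node even if these two segments happen to be collinear.

**The edge $db$.** Let $f$ be a quadrangle. Assume that $b$ is on its right path; the other case is the mirror image. In the coordinates $(X_f,Y_f)$, put
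$$p_f=(x_f,T(b)),\qquad t_f=\begin{cases}(5,\,T(b))&\text{for a wing,}\\(-5,\,T(b))&\text{for a diamond.}\end{cases}$$
Draw $db$ as the *slant* $P_dt_f$ followed by the *spoke* $t_fP_b$.

By (F4), a wing has $X_f(P_d)=0$ and $x_f\ge10$, and a diamond has $X_f(P_d)\le-10$ and $x_f=0$. In both cases $(c,b)$ is an edge of the right path, so
$$\max I_f(\tau)\ge x_f+10\qquad\text{for }T^-(b)\le\tau<T(a).\tag{4}$$
Together with (1), this gives the following coordinates.

| Node | $X_f$ | $Y_f$ |
|---|---|---|
| $P_d$ | $\le x_f-5$ | $\le T(b)-1$ |
| $t_f$ | $\le x_f-5$ | $T(b)$ |
| $P_c$ | $x_f$ | $\le T(b)-1$ |
| $p_f$ | $x_f$ | $T(b)$ |
| $q_f$ | $x_f$ | $\ge T(b)+1$ |
| $P_b$ | $\ge x_f+10$ | $T(b)$ |

Thus the spoke crosses the stem at $p_f$ at a right angle.

## 6. Proof of Proposition 3

The *body* $\Gamma_f$ of an occupied face is its stem, together with its slant and spoke if it has them. The closer is not part of the body.

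**Lemma 5.** *Each point $z\in\Gamma_f$ lies on $S_f(\tau)$, where $\tau=Y_f(z)$. If $z$ is not a vertex of $f$, it is not an end of that side. The nodes $q_f,p_f,t_f$ are at distance at least 5 from both ends of their sides.*

*Proof.* For the stem, and for the slant of a diamond, the whole $X_f$-range of the segment lies in $I_f$ at the time the segment starts. So (F1) applies.

In a wing, the coordinate $X_f$ of the slant grows linearly from 0 to 5 during $[T(d),T(b)]$. By (F4), the right end of $I_f$ grows linearly from 0 and reaches 10 by time $T(c)<T(b)$. The left end of $I_f$ is at most 0. So the slant stays strictly inside.

The distance bounds follow from (3) and (4), together with $\min I_f(T(b))\le0$ for a wing and $\min I_f(T(b))\le-10$ for a diamond. Finally, the spoke joins $t_f$ to the end $P_b$ of $S_f(T(b))$. ∎

Every node therefore lies on a front, and we call the time of that front the *time* of the node. By (1) and Lemma 4, two node times are either equal or differ by at least 1.

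### Bodies

By the table, the pieces of one body meet only in common ends. Also, each node of a body is at distance at least 1 from each non-incident piece of that body. By Lemma 5 and (F2), different bodies meet only in common vertices.

Now let $w$ be a node, with time $\tau$, that is not a node of $\Gamma_f$. We show that $\operatorname{dist}(w,\Gamma_f)\ge1$. Suppose that $|w-z|<1$ for some $z\in\Gamma_f\cap S_f(\tau')$. By (F2), $|\tau-\tau'|<1$.

The time $\tau'$ lies between the time of the source of $f$ and $\tau_f$. Both are node times, so $\tau$ lies in the same closed interval, and $f$ is active at time $\tau$. No vertex time other than possibly $\tau$ is at distance less than 1 from $\tau$. So (F1) and (F4) show that $X_f(z)$ is within 1 of $I_f(\tau)$. It follows that $\operatorname{dist}(w,S_f(\tau))<3$.

On the other hand, the distance from $w$ to $S_f(\tau)$ along the front is at least 5:

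- If $w$ is not a vertex, it belongs to the body of another face, and Lemma 5 applies.
- Suppose $w=P_v$. Then $v$ is not the sink of $f$, because $\tau\le\tau_f$. All other vertices of $f$ are nodes of $\Gamma_f$, so $v$ is not on $f$. Hence the whole side of $L(v)$ or of $R(v)$ lies between $w$ and $S_f(\tau)$. That side has length at least 10 by (F4).

By (F3), $\operatorname{dist}(w,S_f(\tau))\ge5/\sqrt2>3$, a contradiction.

### Closers

Let $C=q_fP_a$ be a closer. By (F5), $Y_f>\tau_f$ on $C\setminus\{q_f\}$. With convexity and (F2), this gives
$$C\cap\operatorname{int}K(\tau_f)=\emptyset,\qquad C\setminus\{P_a\}\subseteq\operatorname{int}K(T(a)).\tag{5}$$

*Distance from nodes.* By (5) and (F2), nodes with time outside $[\tau_f,T(a)]$ are at distance at least 1 from $C$. Apart from the ends of $C$, two kinds of node remain.

- A node $q_g$, where $g$ has sink $a$ and $\tau_g>\tau_f$. By Lemma 4, $C$ is at distance at least 1 from the entire axis of $g$.
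- A node $p_g$ or $t_g$, where $g$ has pole $a$. Say $g=L(a)$; the case $g=R(a)$ is symmetric. These nodes have $X_g\le x_g$. Both ends of $C$ have $X_g\ge x_g+10$, by (4) and (F3).

*Intersections with bodies.* Suppose an interior point $z$ of $C$ lies in $\Gamma_g$, say on $S_g(\tau)$. By (5), $\tau_f\le\tau<T(a)$. So both $f$ and $g$ are active throughout $[\tau_f,T(a))$, and
$$Y_f(z)\le\tau=Y_g(z).\tag{6}$$
We have $g\ne f$, because $Y_f(z)>\tau_f$.

If $g$ has sink $a$, then $\tau_g>\tau_f$ and $z$ lies on the stem of $g$. This contradicts Lemma 4.

Otherwise $g$ is still active at time $T(a)$, so $Y_g(P_a)\le T(a)\le Y_f(P_a)$. Also $Y_g(q_f)<\tau_f=Y_f(q_f)$, since $q_f$ is interior to the side of $f$. Thus the affine function $Y_f-Y_g$ is positive at $z$, contradicting (6).

*Intersections with other closers.* Closers with different sinks are disjoint, by (5), (1) and (F2). Two closers with the same sink $a$ meet only at $P_a$, since neither contains the other's bend.

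The nodes and pieces therefore form a plane straight-line graph, in which each node is at distance at least 1 from each non-incident piece. This graph is connected and has at least three nodes. So for any two nodes, some piece is incident with exactly one of them. Hence the clearance is at least 1.

### The embedding

At a crossing whose pole is on the right path, the table gives the counterclockwise order $c,b,a,d$. This is the order around $f$, and hence around the original crossing. The other case is symmetric.

Now consider a vertex $v$. Each face of $D$ contains at most one edge of $G$ at $v$, so we must check that these edges appear in the order (S2). Near $P_v$, the region $K(T(v))$ is a wedge bounded by the sides of $L(v)$ and $R(v)$. The wedge has angle less than $\pi$ and contains the downward direction.

- Spokes at $v$ run along the left and right boundaries of the wedge, according to their faces.
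- Stems and slants starting at $v$ lie outside the wedge. By Lemma 5, they meet a slightly later front in the left-to-right order of their faces. The point $P_v$ is interior to the convex region below that front, so this is their clockwise order at $P_v$.
- Closers ending at $v$ lie inside the wedge. Let $f$ be to the left of $g$, both with sink $v$. Suppose $\tau_f>\tau_g$, and use the coordinates of $f$. By Lemma 4, (F5) and $q_g\in K(\tau_g)$, the vector $q_g-q_f$ has signs $(+,-)$ and $P_v-q_f$ has signs $(+,+)$. So the triangle $P_vq_fq_g$ is counterclockwise. The mirror argument gives the same conclusion when $\tau_f<\tau_g$. Hence the closers appear clockwise from right to left.

This is the order (S2).

### Size and outer face

By (F1) and (F3), every node satisfies
$$X_{f_0}\ge0,\qquad X_{f_\infty}\le0,\qquad Y_{f_0}\le T(v_n).$$
So the drawing lies in the cone spanned by $N_{f_0}$ and $N_{f_\infty}$, within distance $\sqrt2\,T(v_n)=O(U^2+m)$ of the apex $P_{v_1}$.

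The downward ray from $P_{v_1}$ lies in the unbounded face. It starts in the angle at $v_1$ that corresponds to the outer face of $D$, and hence to the outer face of $G$. The planarization is connected, so its rotation system and this angle determine the embedding. This proves Proposition 3. ∎

## 7. Proof of Theorem 1(a)–(c)

**Part (c).** There are $\Theta(Q^2)$ coprime pairs $(x,y)$ with $0\le x\le y\le Q$. So we can choose the $8m+1$ vectors with $U=O(\sqrt n)$, and Proposition 3 gives (c).

For the grid bounds we round the drawing while keeping the crossing directions exact.

**Lemma 6.** *Let $\varepsilon\ge U$, and scale the drawing of Proposition 3 by $5\varepsilon$. For each vertex $v$, choose any $P'_v\in\mathbb Z^2$ within distance $\varepsilon$ of its scaled position. Then $G$ has an embedding-preserving RAC drawing with these vertex positions, at most one bend per edge, all bends in $\mathbb Z^2$, and diameter $O(\varepsilon(U^2+m))$. The crossing of a quadrangle $f$ is the intersection of the lines $P'_c+\mathbb Ru_f$ and $P'_b+\mathbb Ru_f^\perp$.*

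*Proof.* The scaled point $q_f$ is within $\varepsilon$ of the line $P'_c+\mathbb Ru_f$. Integer points occur along this line with spacing at most $U$. Move $q_f$ to one of them at distance at most $2\varepsilon$.

If $f$ is a quadrangle, move $t_f$ in the same way to an integer point of $P'_b+\mathbb Ru_f^\perp$. Move $p_f$ to the intersection of the two lines, which is at distance at most $\sqrt2\,\varepsilon$.

Move all nodes simultaneously and linearly to their new positions, keeping the pieces straight. Every point of every piece moves by at most $2\varepsilon$, while the initial clearance is at least $5\varepsilon$. So no node ever meets another node or a non-incident piece. A first new intersection between two pieces would require such a contact. Hence the planarization stays plane and keeps its embedding.

At the end, $P'_c,p_f,q_f$ are collinear, and so are $P'_b,p_f,t_f$. Since pieces do not overlap, $p_f$ is the middle point of both triples. Thus neither edge bends at $p_f$, and the crossing is a right angle. ∎

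**Part (a).** Use the vectors from (c), take $\varepsilon=U$, and round each vertex to a nearest integer point. The diameter is $O(U^3)=O(n^{3/2})$.

**Part (b).** Identify $\mathbb Z^2$ with the Gaussian integers $\mathbb Z[i]$. Write each of the first $8m+1$ primes congruent to 1 modulo 4 as $x^2+y^2$ with $0<x<y$, and use these vectors $(x,y)$. They are distinct and primitive, hence pairwise non-parallel. Their norms are distinct primes, so they are pairwise coprime in $\mathbb Z[i]$. The prime number theorem for arithmetic progressions gives $U^2=O(n\log n)$.

Take $\varepsilon=U^2$, and choose the points $P'_v$ in topological order. For each quadrangle $f$, impose on its pole the condition
$$P'_b\equiv P'_c\pmod{u_f}.$$
The vertex $c$ precedes $b$, so $P'_c$ is already fixed.

A vertex $b$ receives at most two conditions, from $L(b)$ and $R(b)$. These faces have different ranks, so the moduli are coprime. By the Chinese remainder theorem, the solutions form a translate of a square lattice of side at most $U^2$. Hence some solution lies within $\varepsilon$ of the scaled position of $b$.

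Apply Lemma 6. For each quadrangle we have $P'_b-P'_c=(\alpha+i\beta)u_f$ with $\alpha,\beta\in\mathbb Z$. So its crossing is the integer point $P'_c+\alpha u_f$. The diameter is $O(U^4)=O(n^2\log^2n)$. ∎

## 8. Two bends, and optimality

**Part (d).** With a second bend, a horizontal sweep line can replace the convex front. The construction adds spokes to the usual conversion of a visibility representation into a polyline drawing [6].

Place $v=v_j$ at $P_v=(4r(L(v))+2,\ y_v)$, where $y_v=3j$. In each occupied face $f$, draw $ca$ through the points
$$P_c,\quad (4r(f),\,y_c+1),\quad (4r(f),\,y_a-1),\quad P_a .$$
If $f$ is a quadrangle, put $\zeta_f=4r(f)-1$ when its pole is on its right path, and $\zeta_f=4r(f)+1$ otherwise. Draw $db$ through the points
$$P_d,\quad(\zeta_f,\,y_d+1),\quad(\zeta_f,\,y_b),\quad P_b .$$
The two edges cross at a right angle at the integer point $(4r(f),y_b)$.

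Outside the strips $|y-y_v|<1$ there are only vertical segments. By (S3), at any given height they lie in distinct columns, ordered as their faces are.

Within the strip of $v$, every non-vertical segment is incident with $P_v$. The point $P_v$ lies strictly between the columns of $L(v)$ and those of $R(v)$. Each segment at $P_v$ ends in a column of its own face, which is $L(v)$, $R(v)$ or a face between them. The vertical segments in the strip belong to $L(v)$, to $R(v)$, or to faces farther out. So a segment at $P_v$ can cross only a vertical segment of its own face.

Say this face is $L(v)$; the case of $R(v)$ is symmetric. There are three possibilities.

- If $v=b$, we obtain the intended crossing.
- If $v=c$, the face is a wing with its pole on the right. The column of $db$ is to the left of that of $ca$, so there is no crossing.
- If $v=d$, the face is a diamond with its pole on the left. The column of $db$ is to the right of that of $ca$, so there is no crossing.

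The order of the columns gives the rotation (S2) at each vertex, and the rotation at each crossing is as in Section 6. The vertex $v_1$ is the lowest point, so the outer face is also preserved. The width is $O(m)$ and the height is $O(n)$. ∎

**Optimality of (c) and (d).** Consider an $n$-vertex plane graph containing $\lfloor n/3\rfloor$ disjoint nested triangles. In an embedding-preserving drawing, they become nested closed polygons. If the drawing is on the grid or has clearance at least 1, the bounding box of each polygon extends at least 1 beyond that of the next polygon on every side. So the width and the height are both $\Omega(n)$. This completes the proof of Theorem 1. ∎

## References

1. A. Abrams, R. Kenyon. Fixed-energy harmonic functions. arXiv:1505.05785.
2. M. A. Bekos, W. Didimo, G. Liotta, S. Mehrabi, F. Montecchiani. On RAC drawings of 1-planar graphs. *Theoret. Comput. Sci.* 689 (2017).
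3. F. J. Brandenburg. 1-visibility representations of 1-planar graphs. *J. Graph Algorithms Appl.* 18 (2014). arXiv:1308.5079.
4. F. J. Brandenburg, W. Didimo, W. S. Evans, P. Kindermann, G. Liotta, F. Montecchiani. Recognizing and drawing IC-planar graphs. *Theoret. Comput. Sci.* 636 (2016).
5. S. Chaplick, F. Lipp, A. Wolff, J. Zink. Compact drawings of 1-planar graphs with right-angle crossings and few bends. *Comput. Geom.* 84 (2019). arXiv:1806.10044.
6. G. Di Battista, P. Eades, R. Tamassia, I. G. Tollis. *Graph Drawing: Algorithms for the Visualization of Graphs.* Prentice Hall, 1999.
7. W. Didimo, G. Liotta, S. Mehrabi, F. Montecchiani. 1-bend RAC drawings of 1-planar graphs. GD 2016. arXiv:1608.08418.
8. W. Didimo, G. Liotta, F. Montecchiani. A survey on graph drawing beyond planarity. arXiv:1804.07257.
9. P. Eades, G. Liotta. Right angle crossing graphs and 1-planarity. *Discrete Appl. Math.* 161 (2013).
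10. D. Eppstein, M. T. Goodrich, A. M. Illickan. Drawing planar graphs and 1-planar graphs using cubic Bézier curves with bounded curvature. GD 2024. arXiv:2410.12083.
11. G. Liotta, F. Montecchiani, A. Tappini. Ortho-polygon visibility representations of 3-connected 1-plane graphs. arXiv:1807.01247.
12. S. Wimer, I. Koren, I. Cederbaum. Floorplans, planar graphs, and layouts. *IEEE Trans. Circuits Syst.* 35 (1988).
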